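\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\om}{\omega}
\newcommand{\var}{\varepsilon}
\newcommand{\db}{\overline\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
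\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Isometric Kodaira embeddings]{Isometric Kodaira embeddings of real analytic K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Tian's approximation theorem becomes an identity at finite level after averaging. A Hodge metric is real analytic if and only if, for every large $p$, it is the barycenter of a compactly supported probability measure on the Bergman metrics of level $p$. We deduce that every such metric is induced exactly by a holomorphic embedding into the Grassmannian of a $\mathrm{II}_1$ factor. The embedding theorem also holds for all K\"ahler classes, rational or not, on projective surfaces and on aspherical projective manifolds.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

In Berezin's approach to quantization \cite{Ber}, each point of a phase space is represented by a coherent state. The symplectic form should then be recovered from the geometry of the space of quantum states. For a compact K\"ahler manifold this is known to happen in the semi-classical limit. We ask here whether it can happen exactly, at a fixed value of Planck's constant.

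Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n$. Let $(L,h^L)$ be a holomorphic Hermitian line bundle satisfying the prequantization condition
\begin{equation}\label{0.1}
\frac{\sqrt{-1}}{2\pi}R^L=\om .
\end{equation}
Denote by $\cB_p$ the space of Hermitian inner products on $H^0(X,L^p)$. For large $p$, each $H\in\cB_p$ defines a Kodaira embedding of $X$. The pull-back of the Fubini--Study form is
\begin{equation}\label{0.2}
\om_H=dd^c\log\sum_j|s_j|^2,
\end{equation}
where $\{s_j\}$ is an $H$-orthonormal basis, written in a local frame of $L^p$. If $H_p$ is the $L^2$ inner product, then
\begin{equation}\label{0.3}
\frac1p\,\om_{H_p}\longrightarrow\om\qquad\text{as }p\to\infty .
\end{equation}
This is Tian's theorem \cite{Tian}. The convergence is smooth by the Bergman kernel expansion of Catlin \cite{Cat} and Zelditch \cite{Zel}. The expansion with a coefficient bundle $E$, see \cite{DLM,MM07}, is the basis of the Berezin--Toeplitz quantization of Ma and Marinescu \cite{MM08}.

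Equality in \eqref{0.3} is exceptional. It holds for the regular quantizations of Cahen, Gutt and Rawnsley \cite{CGR}. Calabi \cite{Cal} showed that a metric induced from a projective space, even an infinite dimensional one, must satisfy infinitely many positivity conditions. Hulin \cite{Hul} proved that a compact K\"ahler--Einstein submanifold of $\proj^N$ has positive Einstein constant. Such a submanifold is conjectured to be homogeneous; see \cite{LZ}, and \cite{CL,KE3} for dimensions two and three.

Our first result says that after averaging over $\cB_p$, the only remaining obstruction is real analyticity.

\begin{thm}\label{t0.1}
Let $(X,\om)$ and $(L,h^L)$ be as in \eqref{0.1}. The following are equivalent:
\begin{itemize}
\item[(i)] $\om$ is real analytic.
\item[(ii)] For every sufficiently large $p$ there is a compactly supported probability measure $\mu_p$ on $\cB_p$ such that
\begin{equation}\label{0.4}
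p\,\om=\int_{\cB_p}\om_H\,d\mu_p(H).
\end{equation}
\item[(iii)] Such a measure exists for one $p$ for which $L^p$ is very ample.
\end{itemize}
\end{thm}

An average of Kodaira embeddings is a single embedding whose coordinates lie in an algebra. Let $\cM$ be a von Neumann algebra with a faithful normal finite trace $\tau$, not necessarily normalized. The set $\Gr(\cM)$ of its orthogonal projections is a complex Banach manifold. The trace defines on it a closed positive $(1,1)$-form $\om_\tau$, which is the Fubini--Study form when $\cM$ is a matrix algebra (cf.\ Section \ref{s3}). A noncommutative $\cM$ also lets us drop \eqref{0.1} in a number of cases. We write $\NS_\R(X)\subset H^{1,1}(X,\R)$ for the real span of the Chern classes of holomorphic line bundles.

\begin{thm}\label{t0.2}
Let $X$ be a projective manifold and $\om$ a K\"ahler form on $X$. Assume one of the following:
\begin{itemize}
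\item[(a)] $[\om]\in\NS_\R(X)$;
\item[(b)] $\dim X=2$;
\item[(c)] $[\om]$ vanishes on $\pi_2(X)$.
\end{itemize}
Then $\om$ is real analytic if and only if there are a $\mathrm{II}_1$ factor $\cM$, a finite trace $\tau$ on $\cM$, and a holomorphic embedding $P:X\to\Gr(\cM)$ such that
\begin{equation}\label{0.5}
P^*\om_\tau=\om .
\end{equation}
In case {\rm(a)} one can take for $\cM$ the hyperfinite factor.
\end{thm}

We prove this for a larger set of classes, stable under linear combinations and pull-backs (Theorem \ref{t4.6}). K\"ahler metrics of constant scalar curvature are real analytic by elliptic regularity \cite{Mor}. Hence we obtain the following counterpart of Hulin's theorem.

\begin{cor}\label{t0.3}
The following metrics are induced, in the sense of \eqref{0.5}, from the Grassmannian of a $\mathrm{II}_1$ factor:
\begin{itemize}
\item[(i)] every K\"ahler--Einstein metric with nonzero Einstein constant on a compact complex manifold;
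\item[(ii)] every K\"ahler metric of constant scalar curvature on a projective manifold, if its class is rational or if $h^{2,0}=0$;
\item[(iii)] every K\"ahler metric of constant scalar curvature on a projective surface, in particular every Ricci-flat K\"ahler metric on a projective K3 surface.
\end{itemize}
\end{cor}

Let us describe the method and its origins. The Bergman kernel with coefficients in $E=\cO(-1)$ reduces Theorem \ref{t0.1} to small perturbations of the Fubini--Study form of one fixed projective space. These we represent by a Crofton formula, inverting an explicit integral operator on spherical harmonics. This step is modelled on the proof that smooth symmetric convex bodies close to a ball are zonoids \cite[\S3.5]{Sch}. Analyticity allows us to replace hyperplanes by a compact family of smooth Fubini--Study forms. Probability measures on $\cB_p$ were introduced in \cite{FKZ}, for other purposes.

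Non-rational classes are usually treated with approximately holomorphic line bundles; see \cite{Pop} and the recent paper \cite{LMMQ}. We need exactly holomorphic objects. We start from the projective action of the fundamental group used by Gromov \cite{Gro} and from the associated twisted group algebra (cf.\ \cite{MaMa}). We apply this construction on the complement of a divisor and extend across the divisor following Deligne \cite{Del}. Sections are then produced by Tian's peak section method.

The results have two limitations. We do not prove Theorem \ref{t0.2} for arbitrary K\"ahler classes in dimension at least three. On non-projective K\"ahler manifolds we obtain only an approximation theorem, under a hypothesis on the class (Theorem \ref{t4.5}).

Section \ref{s1} contains the computation on $\proj^N$, and Section \ref{s2} the proof of Theorem \ref{t0.1}. In Section \ref{s3} we introduce $\Gr(\cM)$ and treat case (a) of Theorem \ref{t0.2}. Section \ref{s4} is devoted to the remaining classes.

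All manifolds are connected. We set $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$ and $\om_{FS}=dd^c\log|z|^2$. Holomorphic maps into a Banach space are understood in the norm topology.

\section{Integral geometry on $\proj^N$}\label{s1}

This Section treats the model case of metrics close to $\om_{FS}$. It ends with an extension lemma that transfers the result to submanifolds.

Let $\sigma$ be the $U(N+1)$-invariant probability measure on $\proj^N$. We represent $a\in\proj^N$ by a unit vector. For $0<\var<1$ we set
\begin{equation}\label{1.1}
Q_{a,\var}(z)=|\langle z,a\rangle|^2+\var|z|^2 ,\qquad z\in\C^{N+1}.
\end{equation}
This is a positive definite Hermitian form. For $g\in\cC^0(\proj^N)$ define
\begin{equation}\label{1.2}
(R_\var g)(z)=\int_{\proj^N}\log\frac{Q_{a,\var}(z)}{|z|^2}\;g(a)\,d\sigma(a).
\end{equation}

We recall some facts on spherical harmonics (cf.\ \cite{Fol}). We have $L^2(\proj^N)=\bigoplus_{m\geqslant0}\cH_m$, where $\cH_m$ consists of the harmonic polynomials of bidegree $(m,m)$. The Laplacian acts on $\cH_m$ by a fixed multiple of $m(m+N)$. Moreover $\dim\cH_m=O(m^{2N-1})$, and $\norm{v}_\infty\leqslant(\dim\cH_m)^{1/2}\norm{v}_{L^2}$ for $v\in\cH_m$.

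For unit vectors $z,a$ put $s=|\langle z,a\rangle|^2$. By the Funk--Hecke formula, the operator with kernel $k(s)$ acts on $\cH_m$ as multiplication by
\begin{equation}\label{1.3}
N\int_0^1k(s)Z_m(s)(1-s)^{N-1}ds .
\end{equation}
Here $Z_m$ is the zonal polynomial with $Z_m(1)=1$. It is given by the Rodrigues formula
\begin{equation}\label{1.4}
(1-s)^{N-1}Z_m(s)=(-1)^m\frac{(N-1)!}{(m+N-1)!}\,\frac{d^m}{ds^m}\Big[s^m(1-s)^{m+N-1}\Big].
\end{equation}

\begin{lemma}\label{t1.1}
For $m\geqslant1$ let $\lambda_m(\var)$ be the eigenvalue of $R_\var$ on $\cH_m$, and set $\lambda_m=N!\,(m-1)!/(m+N)!$. Then
\begin{equation}\label{1.5}
\lambda_m\Big(\frac{1-\sqrt\var}{1+\sqrt\var}\Big)^{m+N}\leqslant|\lambda_m(\var)|\leqslant\lambda_m .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{1.4} in \eqref{1.3} with $k(s)=\log(\var+s)$, and integrate by parts $m$ times. There are no boundary terms, and we get
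\begin{equation}\label{1.6}
\lambda_m(\var)=(-1)^{m-1}\frac{N!\,(m-1)!}{(m+N-1)!}\int_0^1\Big(\frac{s}{\var+s}\Big)^m(1-s)^{m+N-1}ds .
\end{equation}
The upper bound follows at once. For the lower bound, integrate only over $s\geqslant\sqrt\var$, where $s/(\var+s)\geqslant(1+\sqrt\var)^{-1}$.
\end{proof}

In the next statement the smallness condition involves only finitely many derivatives. In particular it does not depend on the radius of analyticity of $u$.

\begin{prop}\label{t1.2}
There is $\eta_N>0$ with the following property. Let $u$ be a real-valued real analytic function on $\proj^N$ with $\norm{u}_{\cC^{2N+2}}<\eta_N$. Then there are $\var\in\,]0,1[$ and a continuous function $\varrho>0$ with $\int\varrho\,d\sigma=1$ such that
\begin{equation}\label{1.7}
\om_{FS}+dd^cu=\int_{\proj^N}dd^c\log Q_{a,\var}\;\varrho(a)\,d\sigma(a).
\end{equation}
\end{prop}

\begin{proof}
Write $u=\sum u_m$ with $u_m\in\cH_m$. Applying the $(N+1)$-st power of the Laplacian gives
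\[
\norm{u_m}_\infty\leqslant Cm^{N-1/2}\,m^{-2N-2}\norm{u}_{\cC^{2N+2}},\qquad m\geqslant1 .
\]
Since $\lambda_m^{-1}\leqslant Cm^{N+1}$, we can fix $\eta_N$ so that
\begin{equation}\label{1.8}
\sum_{m\geqslant1}\lambda_m^{-1}\norm{u_m}_\infty<1\qquad\text{whenever }\norm{u}_{\cC^{2N+2}}<\eta_N .
\end{equation}
As $u$ is real analytic, $\norm{u_m}_\infty\leqslant C_ue^{-c_um}$ for some $C_u,c_u>0$, by Seeley's theorem \cite{See}. By \eqref{1.5} and dominated convergence, $\sum_{m\geqslant1}|\lambda_m(\var)|^{-1}\norm{u_m}_\infty$ tends to the sum in \eqref{1.8} as $\var\to0$. Fix $\var$ for which it is less than $1$, and set
\[
\varrho=1+\sum_{m\geqslant1}\lambda_m(\var)^{-1}u_m .
\]
Then $\varrho$ is continuous and positive, and its integral is $1$. By invariance $R_\var1$ is constant, so $R_\var\varrho-u$ is constant. Applying $dd^c$ yields \eqref{1.7}.
\end{proof}

\begin{lemma}\label{t1.3}
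Let $X\subset\proj^N$ be a closed complex submanifold and let $l\geqslant0$. There is $C>0$ such that, for every $\eta>0$, every real analytic function $u:X\to\R$ has a real analytic extension $\widetilde u:\proj^N\to\R$ with
\[
\norm{\widetilde u}_{\cC^l}\leqslant C\norm{u}_{\cC^l}+\eta .
\]
\end{lemma}

\begin{proof}
A tubular neighborhood and a cut-off function give a smooth extension $u'$ with $\norm{u'}_{\cC^l}\leqslant C\norm{u}_{\cC^l}$. Embed $\proj^N$ real analytically in a Euclidean space. By Cartan's theorem \cite{Car}, a real analytic function on a closed real analytic submanifold of a Euclidean space extends real analytically to that space. So $u$ also has a real analytic extension $u''$ to $\proj^N$.

Let $f_1,\dots,f_r$ be the real and imaginary parts of the functions $F(z)\overline z^{\,\alpha}/|z|^{2\deg F}$. Here $F$ runs over a finite set of homogeneous generators of the ideal of $X$, and $|\alpha|=\deg F$. The common zero set of the $f_j$ is $X$, and their differentials span its conormal bundle. Hence $u'-u''=\sum a_jf_j$ with $a_j$ smooth. Approximate each $a_j$ in $\cC^l$ by a polynomial $a_j'$ in the Euclidean coordinates, and take $\widetilde u=u''+\sum a_j'f_j$.
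\end{proof}

\section{Averages of Bergman metrics}\label{s2}

We now combine Section \ref{s1} with the expansion of the Bergman kernel, in the following form \cite[Theorem 4.1.1]{MM07}. Assume \eqref{0.1}, and let $(E,h^E)$ be a holomorphic Hermitian line bundle on $X$. Let $\{S_j\}$ be an orthonormal basis of $H^0(X,L^p\otimes E)$ for the $L^2$ product defined by $h^L$, $h^E$ and $\om^n/n!$. Then for every $l$,
\begin{equation}\label{2.1}
B_p:=\sum_j|S_j|^2_{h^{L^p\otimes E}}=p^n\big(1+O(p^{-1})\big)\qquad\text{in }\cC^l(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t0.1}]
Clearly (ii) implies (iii). Assume (iii). When $H$ ranges over a compact set, the local potentials in \eqref{0.2} extend holomorphically to a common complex neighborhood, with a common bound. Their average is therefore real analytic, which gives (i).

Assume (i). In a local holomorphic frame write $h^L=e^{-\phi}$. Then $dd^c\phi=\om$, so $\phi$ is real analytic. Fix $q$ such that $L^q$ is very ample. A basis $z=(z_0,\dots,z_N)$ of $H^0(X,L^q)$ embeds $X$ in $\proj^N$. Take $E=L^{-q}=\cO(-1)|_X$, with the metric dual to the Fubini--Study metric. In local frames,
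\begin{equation}\label{2.2}
B_p=e^{-p\phi}\,|z|^2\sum_j|S_j|^2 .
\end{equation}
For large $p$ the function $u_p=-\log(p^{-n}B_p)$ is thus real analytic on $X$. By \eqref{2.1} it tends to $0$ in $\cC^{2N+2}(X)$. Note that $N$ does not depend on $p$. From \eqref{2.2} we get
\begin{equation}\label{2.3}
p\,\om=dd^c\log\sum_j|S_j|^2+\om_{FS}|_X+dd^cu_p .
\end{equation}
By Lemma \ref{t1.3}, for all large $p$ the function $u_p$ has a real analytic extension to $\proj^N$ of $\cC^{2N+2}$-norm less than $\eta_N$. Proposition \ref{t1.2} provides $\var$ and $\varrho$, depending on $p$, such that
\begin{equation}\label{2.4}
p\,\om=\int_{\proj^N}dd^c\log\Big(Q_{a,\var}(z)\sum_j|S_j|^2\Big)\varrho(a)\,d\sigma(a).
\end{equation}

It remains to recognize the integrand. We have $Q_{a,\var}(z)=|A_az|^2$, where $A_a=(\var+aa^*)^{1/2}$ is invertible and depends continuously on $a$. Hence the argument of the logarithm in \eqref{2.4} is $\sum_{i,j}|(A_az)_iS_j|^2$.

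The multiplication map
\[
H^0(X,L^q)\otimes H^0(X,L^{p-q})\longrightarrow H^0(X,L^p)
\]
is onto for large $p$. This follows from Serre vanishing applied to the kernel of $H^0(X,L^q)\otimes\cO_X\to L^q$. So the sections $(A_az)_iS_j$ span $H^0(X,L^p)$. They define a surjection from a standard Hermitian space onto $H^0(X,L^p)$; let $H(a)\in\cB_p$ be the quotient inner product. The integrand in \eqref{2.4} is then $\om_{H(a)}$. The map $a\mapsto H(a)$ is continuous, so the image $\mu_p$ of $\varrho\,\sigma$ is a compactly supported probability measure satisfying \eqref{0.4}.
\end{proof}

\begin{rem}\label{t2.1}
The expected zero current of a Gaussian random section with covariance given by $H$ is $\om_H$, see \cite{SZ}. Choose first $H$ according to $\mu_p$, and then such a section. By \eqref{0.4}, the expected zero current is exactly $p\,\om$. For a K\"ahler--Einstein metric with nonpositive Einstein constant, Hulin's theorem shows that $\mu_p$ is never a Dirac mass.
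\end{rem}

\section{The Grassmannian of a finite von Neumann algebra}\label{s3}

In this Section we fix the meaning of \eqref{0.5} and prove the embedding theorem for classes in $\NS_\R(X)$.

Let $\cM$ be a von Neumann algebra with a faithful normal finite trace $\tau$. A map $P:X\to\Gr(\cM)$ is \textbf{\emph{holomorphic}} if locally
\begin{equation}\label{3.1}
P=S^*(SS^*)^{-1}S .
\end{equation}
Here $e\in\cM$ is a fixed projection, $S$ is a holomorphic map into $e\cM$, and $SS^*$ is invertible in $e\cM e$. This corresponds to the complex structure on $\Gr(\cM)$ whose chart at $e$ is given by $S=e+T$, $T\in e\cM(1-e)$. The form $\om_\tau$ is defined by
\begin{equation}\label{3.2}
P^*\om_\tau=\frac{\sqrt{-1}}{2\pi}\,\tau(\partial P\wedge\db P).
\end{equation}
Differentiating \eqref{3.1} gives $\partial P=S^*(SS^*)^{-1}(\partial S)(1-P)$, and hence
\begin{equation}\label{3.3}
P^*\om_\tau=\frac{\sqrt{-1}}{2\pi}\,\tau\big((SS^*)^{-1}\partial S\,(1-P)\wedge\db S^*\big)=dd^c\,\tau\log(SS^*).
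\end{equation}
Thus $P^*\om_\tau$ is closed, semipositive and real analytic. It is positive exactly where $dP$ is injective. For compact $X$, we call $P$ an \textbf{\emph{embedding}} if both $P$ and $dP$ are injective.

\begin{defn}\label{t3.1}
A $(1,1)$-form on $X$ is \textbf{\emph{induced}} if it equals $P^*\om_\tau$ for some $(\cM,\tau)$ and some holomorphic map $P:X\to\Gr(\cM)$.
\end{defn}

\begin{lemma}\label{t3.2}
Induced forms are real analytic and form a convex cone. A sum of induced forms is induced by an embedding as soon as one summand is. One may always take $\cM$ to be a $\mathrm{II}_1$ factor.
\end{lemma}

\begin{proof}
Analyticity follows from \eqref{3.3}. Positive multiples are obtained by rescaling $\tau$, and sums by using $P_1\oplus P_2$ in $\cM_1\oplus\cM_2$. Finally, a von Neumann algebra with a faithful normal tracial state embeds in a $\mathrm{II}_1$ factor, preserving the trace. For example, take its free product with the von Neumann algebra of the free group on two generators. Such an embedding preserves \eqref{3.1} and \eqref{3.2}.
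\end{proof}

\begin{prop}\label{t3.3}
Let $X$ be projective and let $\om$ be a real analytic K\"ahler form with $[\om]\in\NS_\R(X)$. Then $\om$ is induced by an embedding into the Grassmannian of the hyperfinite $\mathrm{II}_1$ factor.
\end{prop}

\begin{proof}
Suppose first that \eqref{0.1} holds. Take a large $p$ and $\mu_p$ as in Theorem \ref{t0.1}, and let $d=\dim H^0(X,L^p)$. Set
\[
\cM=L^\infty(\cB_p,\mu_p)\otimes M_d(\C),\qquad\tau=\frac1p\int\Tr(\,\cdot\,)\,d\mu_p .
\]
Choose an $H$-orthonormal basis of $H^0(X,L^p)$ depending continuously on $H$. Let $S$ be the matrix whose first row is this basis, written in a local frame, and whose other rows vanish. Since $\supp\mu_p$ is compact, $S$ is holomorphic with values in $e\cM$, where $e=1\otimes e_{11}$, and $SS^*$ is invertible in $e\cM e$. Formula \eqref{3.1} defines a global map $P$. It is an embedding because each Kodaira map is one. By \eqref{3.3} and \eqref{0.4}, $P^*\om_\tau=\om$.

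By rescaling, the same conclusion holds for rational classes. In general, choose Fubini--Study forms $\beta_1,\dots,\beta_k$ of very ample line bundles whose classes form a basis of $\NS_\R(X)$, and write $[\om]=\sum c_j[\beta_j]$. The vector $c$ is a convex combination of rational vectors $c^{(l)}$ arbitrarily close to it. Then $\om$ is the same convex combination of the forms $\om+\sum_j(c_j^{(l)}-c_j)\beta_j$. These are real analytic K\"ahler forms with rational classes, so Lemma \ref{t3.2} applies. The algebra obtained is a finite sum of matrix algebras over separable abelian algebras. It embeds in the hyperfinite factor, preserving the normalized trace.
\end{proof}

\begin{rem}\label{t3.4}
Suppose that $\cM=M_d(\C)\otimes\mathcal Z$ with $\mathcal Z$ abelian. Evaluating at the characters of $\mathcal Z$ shows that $P^*\om_\tau$ is an average of forms pulled back from ordinary Grassmannians. Its class therefore lies in $\NS_\R(X)$. So such algebras cannot be used for the classes of the next Section.
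\end{rem}

\section{Classes outside the N\'eron--Severi space}\label{s4}

In Section \ref{s4.1} we define a substitute for the powers of a prequantum line bundle, indexed by a real parameter $t$. We construct it in Section \ref{s4.2} and prove Tian's theorem for it in Section \ref{s4.3}. The proof of Theorem \ref{t0.2} is completed in Section \ref{s4.4}. Throughout, $X$ is a compact K\"ahler manifold.

\subsection{Admissible classes}\label{s4.1}

Let $\cA$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For invertible $G\in\cA$ set $\ell(G)=\tau\log(G^*G)$. This is twice the logarithm of the Fuglede--Kadison determinant \cite{FK}. It satisfies
\[
\ell(GG')=\ell(G)+\ell(G'),\qquad d\,\ell(G)=2\Rea\tau(G^{-1}dG).
\]
In particular, $\ell(G)$ is pluriharmonic when $G$ depends holomorphically on a parameter.

An \textbf{\emph{$\cA$-line bundle}} on an open cover $\{U_i\}$ is a cocycle of holomorphic maps $G_{ij}:U_i\cap U_j\to\cA^\times$. Its sections are families of maps $s_i:U_i\to\cA$ with $s_i=G_{ij}s_j$. Choose $\psi_i\in L^1_{\rm loc}(U_i)$ with $\psi_i-\psi_j=\ell(G_{ij})$. The currents $dd^c\psi_i$ patch together. Their class $c_1(G)\in H^{1,1}(X,\R)$ does not depend on the choice of the $\psi_i$.

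\begin{defn}\label{t4.1}
A smooth closed real $(1,1)$-form $\theta$ is \textbf{\emph{admissible}} if the following data exist. There is a finite open cover $\{U_i\}$ with smooth potentials $\phi_i$, $dd^c\phi_i=\theta$. For every $t\in\R$ there are an algebra $(\cA_t,\tau_t)$ as above and an $\cA_t$-line bundle $G^t$ on this cover, such that:
\begin{itemize}
\item[(i)] $e^{-t(\phi_i-\phi_j)/2}\norm{G^t_{ij}}$ is bounded on compact subsets of $U_i\cap U_j$, uniformly in $t$;
\item[(ii)] $c_1(G^t)-t[\theta]\in\NS_\R(X)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{t4.2}
Admissibility depends only on the class $[\theta]$. The admissible classes form a real vector space containing $\NS_\R(X)$. They are preserved by pull-back under holomorphic maps.
\end{lemma}

\begin{proof}
Adding a global function to all $\phi_i$ does not change (i), so the first claim follows from the $\partial\db$-lemma. Real multiples are obtained by rescaling $t$. Sums are obtained by tensoring the algebras and the cocycles on a common refinement. For a holomorphic line bundle with transition functions $g_{ij}$, take $\cA_t=\C$ and $G^t_{ij}=g_{ij}^{\lfloor t\rfloor}$. The last claim is immediate from the definition.
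\end{proof}

\subsection{Construction of the bundles}\label{s4.2}

\begin{prop}\label{t4.3}
Let $f:Y\to X$ be a finite surjective holomorphic map from a compact complex manifold, and let $D\subset Y$ be a divisor with normal crossings, possibly empty. If $f^*[\theta]$ vanishes on $\pi_2(Y\smallsetminus D)$, then $\theta$ is admissible.
\end{prop}

\begin{proof}
We fix $t$ and omit it from the notation. All constants will be independent of $t$.

\emph{Step 1: a projectively flat bundle on $Y^\circ=Y\smallsetminus D$.}
Let $\widetilde Y$ be the universal cover of $Y^\circ$, with deck group $\Gamma$. By the Hurewicz theorem, the pull-back $\widetilde\theta$ of $\theta$ to $\widetilde Y$ is exact. So there is a holomorphic Hermitian line bundle $\widetilde L$ on $\widetilde Y$ with Chern form $t\widetilde\theta$.

Since $\widetilde Y$ is simply connected, each element of $\Gamma$ lifts to a holomorphic isometry of $\widetilde L$. The lifts form a central extension $\widehat\Gamma$ of $\Gamma$ by $U(1)$. For $y\in Y^\circ$, let $V_y$ be the Hilbert direct sum of the lines $\widetilde L_{\widetilde y}$ over the points $\widetilde y$ above $y$. This is a holomorphic Hilbert bundle, with a unitary connection whose Chern curvature form is $t f^*\theta\cdot\mathrm{Id}$. The group $\widehat\Gamma$ acts on it by parallel automorphisms.

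Each fibre is isomorphic to one and the same twisted regular representation $\cH$ of $\Gamma$. The commutant $\cA$ of $\widehat\Gamma$ on $\cH$ is a twisted group von Neumann algebra, so it has a faithful normal tracial state $\tau$. By a \emph{frame} we mean a family of $\widehat\Gamma$-equivariant isomorphisms $\cH\to V_y$. Two frames differ by a map into $\cA^\times$.

\emph{Step 2: extension across $D$.}
For each $x\in X$ choose a potential $\phi$ of $\theta$ near $x$. Choose disjoint polydiscs $W$ around the points of $f^{-1}(x)$, on which $\phi\circ f$ is defined and
\[
D\cap W=\{w_1\cdots w_k=0\},\qquad k\geqslant0 .
\]
Then choose a ball $U\ni x$ whose preimage lies in the union of these polydiscs and on which $f_*\cO_Y$ is free. This is possible because $f$ is finite and flat. Finitely many such balls $U_i$, with potentials $\phi_i$, cover $X$.

Fix one polydisc $W$. After multiplying the metric of $V$ by $e^{t\phi\circ f}$, the bundle becomes unitary flat on $W\smallsetminus D$. So it has a multivalued holomorphic frame $v$ with $v^*v=e^{-t\phi\circ f}$. Around $\{w_a=0\}$ the frame changes to $vT_a$, where $T_1,\dots,T_k$ are commuting unitaries of $\cA$.

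Using the Borel functional calculus, write $T_a=e^{2\pi\sqrt{-1}N_a}$ with the branch of the argument in $[0,2\pi[$. The $N_a\in\cA$ commute and $0\leqslant N_a\leqslant1$. The frame
\begin{equation}\label{4.1}
\widehat v=v\prod_aw_a^{-N_a}
\end{equation}
is single-valued and holomorphic on $W\smallsetminus D$. It satisfies
\begin{equation}\label{4.2}
-\tau\log(\widehat v^*\widehat v)=t\,\phi\circ f+\sum_a\tau(N_a)\log|w_a|^2 .
\end{equation}

Let $W'$ be another polydisc, with data $\phi'$, $v'$, $w_b'$, $N_b'$, and let $y\in W\cap W'$. Near $f(y)$ write $\phi-\phi'=2\Rea F$ with $F$ holomorphic. Near $y$, on the universal cover of the complement of $D$, the map $e^{-tF\circ f}v^{-1}v'$ is holomorphic and unitary. It is therefore a constant unitary $u\in\cA$.

Let $I$ and $I'$ index the branches of $D$ through $y$ in the two charts, with the natural bijection $a\mapsto a'$. Comparing monodromies gives $T_au=uT'_{a'}$, hence $N_au=uN'_{a'}$, for $a\in I$. Consequently
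\begin{equation}\label{4.3}
\widehat v^{-1}\widehat v'=e^{tF\circ f}\prod_{a\notin I}w_a^{N_a}\prod_{a\in I}\Big(\frac{w_a}{w'_{a'}}\Big)^{N_a}\;u\prod_{b\notin I'}(w'_b)^{-N'_b}.
\end{equation}
Each function raised to a power here is holomorphic and nonzero near $y$. Also $\norm{\zeta^{\pm N}}\leqslant\max(|\zeta|,|\zeta|^{-1})$ for $0\leqslant N\leqslant1$ and any branch of $\log\zeta$. So \eqref{4.3} extends holomorphically across $D$, and near $y$ its norm is at most $Ce^{t(\phi-\phi')\circ f/2}$.

We have obtained an $\cA$-line bundle $G'_{ij}$ on the cover $\{f^{-1}(U_i)\}$ of $Y$. It satisfies (i) for the potentials $\phi_i\circ f$. By \eqref{4.2}, $\ell(G'_{ij})=\psi_i-\psi_j$, where $\psi_i$ is the right hand side of \eqref{4.2}. Thus
\begin{equation}\label{4.4}
dd^c\psi_i=t f^*\theta+[D_t]
\end{equation}
for a real divisor $D_t$ supported on $D$.

\emph{Step 3: direct image.}
Let $d=\deg f$, and let $b_{i1},\dots,b_{id}$ be a basis of $f_*\cO_Y$ over $U_i$. Define $G_{ij}:U_i\cap U_j\to M_d(\cA)$ by
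\[
G'_{ij}\,b_{j\nu}=\sum_\mu b_{i\mu}\,(G_{ij})_{\mu\nu}\circ f .
\]
For every open $\Omega\subset U_i$, taking coefficients in the basis $b_{i\mu}$ is an isomorphism of Fr\'echet spaces $\cO(f^{-1}\Omega)\to\cO(\Omega)^d$. We apply it to $\lambda(e^{-tF\circ f}G'_{ij})\,b_{j\nu}$, where $\phi_i-\phi_j=2\Rea F$ locally and $\lambda$ runs over the unit ball of the predual of $\cA$. This shows that $G_{ij}$ is well defined and holomorphic, and that it satisfies (i). It is clearly a cocycle.

Away from the branch locus, let $y_1,\dots,y_d$ be the preimages of $x$, and let $\Lambda_i$ be the matrix $(b_{i\mu}(y_\nu))_{\nu,\mu}$. Then
\[
G_{ij}(x)=\Lambda_i^{-1}\diag\big(G'_{ij}(y_\nu)\big)\Lambda_j .
\]
For the normalized trace of $M_d(\cA)$ we get $\ell(G_{ij})=\psi'_i-\psi'_j$, with
\[
\psi'_i=\frac1d\big(f_*\psi_i-\log|\det\Lambda_i|^2\big).
\]
The functions $(\det\Lambda_i)^2$ are holomorphic and define the discriminant divisor $\Delta$ of $f$. By \eqref{4.4},
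\[
c_1(G)=t[\theta]+\frac1d\Big([f_*D_t]-\frac12[\Delta]\Big),
\]
which proves (ii).
\end{proof}

\begin{cor}\label{t4.4}
On a projective surface every class in $H^{1,1}(X,\R)$ is admissible.
\end{cor}

\begin{proof}
Choose a very ample line bundle $A$ whose smooth divisors have positive genus. Let $s_0,s_1,s_2$ be general sections of $A$, and set
\[
Y=\{(x,[\xi:\zeta])\in X\times\proj^1:\ s_0(x)\xi^2+s_1(x)\xi\zeta+s_2(x)\zeta^2=0\}.
\]
By Bertini's theorem $Y$ is smooth and connected. The three sections have no common zero, so $Y\to X$ is finite.

The fibres of $Y\to\proj^1$ are the members of a general conic in the linear system $|A|$. This conic avoids any given subvariety of codimension at least two. Hence, as for a Lefschetz pencil \cite[Chapter 2]{Voi}, the singular fibres have only ordinary nodes. Let $D$ be the union of the singular fibres and one smooth fibre. It has normal crossings. The complement $Y\smallsetminus D$ is a fibre bundle whose fibre is a curve of positive genus and whose base is an open curve. Thus $\pi_2(Y\smallsetminus D)=0$, and Proposition \ref{t4.3} applies.
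\end{proof}

\subsection{Approximation of admissible K\"ahler forms}\label{s4.3}

\begin{thm}\label{t4.5}
Let $\theta$ be an admissible K\"ahler form on a compact K\"ahler manifold $X$. For every sufficiently large real $t$ there is an induced form $\theta_t$ such that
\begin{equation}\label{4.5}
\norm{\theta_t-\theta}_{\cC^0}=O(t^{-1}),\qquad[\theta_t]-[\theta]\in\NS_\R(X).
\end{equation}
\end{thm}

\begin{proof}
We may assume that the $U_i$ are coordinate charts. Let $\{\rho_i\}$ be a partition of unity subordinate to them. We omit $t$ from $G^t$, $\cA_t$ and $\tau_t$. In this proof, ``bounded'' means bounded in operator norm on compact subsets of the chart in question, uniformly in $t$.

\emph{Step 1: the metric.}
Locally $\phi_i-\phi_j=2\Rea F$. By (i) of Definition \ref{t4.1} and the Cauchy estimates, $e^{-tF}G_{ij}$ and its inverse are bounded, together with all their derivatives. Hence the same holds for
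\begin{equation}\label{4.6}
e^{-t(\phi_i-\phi_j)}G_{ij}G_{ij}^*\qquad\text{and}\qquad e^{-t(\phi_i-\phi_j)}G_{ij}^*G_{ij}.
\end{equation}

Let $\mathcal V$ be the holomorphic Hilbert bundle with fibre $L^2(\cA,\tau)$ on which the $G_{ij}$ act by left multiplication. We give it the metric $|s|^2=\sum_k\rho_k\,e^{-t\phi_k}\norm{s_k}^2$. In the chart $U_i$ this metric is $e^{-t\phi_i}h_i$, where $h_i^{\pm1}$ and their derivatives are bounded by \eqref{4.6}. Therefore
\[
\frac{\sqrt{-1}}{2\pi}R^{\mathcal V}=t\,\theta\cdot\mathrm{Id}+O(1).
\]

We use $\theta$ as K\"ahler metric. For large $t$ the Bochner--Kodaira--Nakano formula gives
\[
\norm{\db\alpha}^2+\norm{\db^*\alpha}^2\geqslant\norm{\alpha}^2
\]
for smooth $\mathcal V$-valued $(0,1)$-forms $\alpha$. Hence every $\db$-closed $L^2$ form $\alpha$ of this type equals $\db w$ for some $w$ with $\norm w\leqslant\norm\alpha$. The usual proof \cite[Chapter VIII]{Dem} applies here. It uses only this inequality, Friedrichs' lemma and the Riesz representation theorem, and none of these requires finite rank.

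We always take the solution $w$ of minimal norm. Right multiplications by unitaries of $\cA$ are holomorphic isometries of $\mathcal V$. So the solution operator commutes with the right action of $\cA$.

\emph{Step 2: peak sections.}
For $y\in\supp\rho_i$, Taylor's formula gives
\[
\phi_i(x)=2\Rea q_{i,y}(x)+d_i(x,y).
\]
Here $q_{i,y}$ is a holomorphic polynomial of degree at most two, and $d_i(x,y)$ is the Levi form of $\phi_i$ at $y$, evaluated on $x-y$, plus $O(|x-y|^3)$. Fix $r,c>0$ such that the balls $\{|x-y|\leqslant r\}$ lie in $U_i$ and $d_i(x,y)\geqslant c|x-y|^2$ on them. Let $\chi$ be a cut-off function supported in the open ball of radius $r$ and equal to $1$ on the ball of radius $r/2$.

Let $\sigma_{i,y}$ be the smooth section given in the chart $U_i$ by $\chi(x-y)e^{tq_{i,y}(x)}\cdot1_{\cA}$, and extended by zero. For $\xi\in L^2(\cA,\tau)$, let $w_{i,y}\xi$ be the minimal solution of $\db(w_{i,y}\xi)=(\db\sigma_{i,y})\xi$. Then
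\[
\norm{w_{i,y}\xi}_{L^2}\leqslant Ce^{-c_1t}\norm\xi
\]
for some $c_1>0$.

On a ball of radius $1/t$ the function $t\phi_j$ has bounded oscillation. We apply the interior estimates for $\db$ on such balls to the matrix coefficients of $w_{i,y}$. They show that in each chart $U_j$,
\begin{equation}\label{4.7}
\big\|e^{-t\phi_j/2}(w_{i,y})_j\big\|_{\cC^2}\leqslant Ce^{-c_2t}
\end{equation}
on compact subsets, in operator norm and uniformly in $y$, for some $c_2>0$. The operators $(w_{i,y})_j(x)$ commute with right multiplications, so they belong to $\cA$. Thus $s_{i,y}=\sigma_{i,y}-w_{i,y}$ is a holomorphic section of the $\cA$-line bundle. For fixed $t$ it depends continuously on $y$, in the $\cC^2$ norm.

\emph{Step 3: the induced form.}
On $U_j$ set
\[
K_j=t^n\sum_i\int\rho_i(y)\,(s_{i,y})_j\,(s_{i,y})_j^*\,dy ,
\]
where $dy$ is the Lebesgue measure of the chart $U_i$. Then $K_j=G_{jk}K_kG_{jk}^*$. The $\cC^2$ norm of $e^{-t\phi_j/2}(\sigma_{i,y})_j$ grows at most polynomially in $t$. So \eqref{4.7} gives, in $\cC^2$ and for some $c_3>0$,
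\begin{equation}\label{4.8}
e^{-t\phi_j}K_j=\sum_iI_i\cdot e^{-t(\phi_j-\phi_i)}G_{ji}G_{ji}^*+O(e^{-c_3t}),
\end{equation}
where
\[
I_i(x)=t^n\int\rho_i(y)\,\chi(x-y)^2\,e^{-td_i(x,y)}\,dy .
\]
The scalar function $I_i$ is supported in a fixed compact subset of $U_i$. The function $d_i(x,x-v)$ and its $x$-derivatives are $O(|v|^2)$. The substitution $y=x-v/\sqrt t$ therefore shows that $I_i$ is bounded in $\cC^2$. It also shows that $I_i$ converges uniformly to $\rho_i$ times a positive function.

By \eqref{4.6} and \eqref{4.8}, for large $t$ the map $\kappa_j=e^{-t\phi_j}K_j$ is bounded in $\cC^2$ and has a bounded inverse. For each fixed $t$ we can replace the integrals defining $K_j$ by Riemann sums fine enough to preserve these bounds. Then $K_j=S_jS_j^*$, where $S_j$ is a finite row of holomorphic sections, say of length $m$. Since $S_j=G_{jk}S_k$, formula \eqref{3.1} defines a holomorphic map $P:X\to\Gr(M_m(\cA))$.

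We give $M_m(\cA)$ the trace $t^{-1}\Tr\otimes\tau$, and let $\theta_t$ be the form induced by $P$. By \eqref{3.3},
\[
\theta_t=\frac1t\,dd^c\,\tau\log K_j=\theta+\frac1t\,dd^c\,\tau\log\kappa_j=\theta+O(t^{-1}),
\]
where we used $d\,\tau\log\kappa_j=\tau(\kappa_j^{-1}d\kappa_j)$. Finally, $\tau\log K_j-\tau\log K_k=\ell(G_{jk})$, so $[\theta_t]=t^{-1}c_1(G)$. By (ii) of Definition \ref{t4.1} this proves \eqref{4.5}.
\end{proof}

\subsection{The embedding theorem}\label{s4.4}

\begin{thm}\label{t4.6}
Let $X$ be a projective manifold and $\om$ a K\"ahler form whose class is admissible. Then $\om$ is real analytic if and only if it is induced by a holomorphic embedding into the Grassmannian of a $\mathrm{II}_1$ factor.
\end{thm}

\begin{proof}
Induced forms are real analytic by Lemma \ref{t3.2}. Conversely, let $\om$ be real analytic. Let $\beta$ be the Fubini--Study form of a projective embedding of $X$. Choose $\delta>0$ such that $\theta=\om-\delta\beta$ is K\"ahler. It is admissible by Lemma \ref{t4.2}. Let $\theta_t$ be given by Theorem \ref{t4.5}, and consider
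\[
\om-\theta_t=\delta\beta+(\theta-\theta_t).
\]
By \eqref{4.5}, this form is K\"ahler for large $t$, and its class lies in $\NS_\R(X)$. It is real analytic, because $\om$ and $\theta_t$ are. By Proposition \ref{t3.3} it is induced by an embedding. Lemma \ref{t3.2}, applied to $\om=\theta_t+(\om-\theta_t)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0.2}]
Case (a) follows from Proposition \ref{t3.3} and Lemma \ref{t3.2}. In case (b) the class is admissible by Corollary \ref{t4.4}. In case (c) it is admissible by Proposition \ref{t4.3}, with $Y=X$ and $D=\emptyset$. In both cases Theorem \ref{t4.6} applies.
\end{proof}

\begin{rem}\label{t4.7}
Let $X$ be a product of projective manifolds, each of which is a surface, is aspherical, or has $h^{2,0}=0$. By the K\"unneth formula, every $(1,1)$-class on $X$ is a sum of pull-backs from the factors and of a class vanishing on $\pi_2(X)$. So Theorem \ref{t4.6} covers all K\"ahler classes on $X$.

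On an arbitrary projective manifold, Artin neighborhoods provide aspherical complements of divisors. These divisors, however, acquire normal crossings only after a blow-up, and Step 3 in the proof of Proposition \ref{t4.3} needs a finite map. This is the only obstacle to proving Theorem \ref{t0.2} for all K\"ahler classes by the present method.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} F.~A. Berezin, \emph{Quantization}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 1116--1175.

\bibitem{CGR} M. Cahen, S. Gutt and J. Rawnsley, \emph{Quantization of K\"ahler manifolds I}, J. Geom. Phys. \textbf{7} (1990), 45--62.

\bibitem{CL} M. Caib\u{a}r and A. Loi, \emph{Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem{Cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{Car} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

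\bibitem{Cat} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables, Birkh\"auser, 1999, 1--23.

\bibitem{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{FKZ} F. Ferrari, S. Klevtsov and S. Zelditch, \emph{Random K\"ahler metrics}, Nuclear Phys. B \textbf{869} (2013), 89--110.

\bibitem{Fol} G.~B. Folland, \emph{Spherical harmonic expansion of the Poisson--Szeg\H{o} kernel for the ball}, Proc. Amer. Math. Soc. \textbf{47} (1975), 401--408.

\bibitem{FK} B. Fuglede and R.~V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. \textbf{55} (1952), 520--530.

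\bibitem{Gro} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem{Hul} D. Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem{LMMQ} B. Liu, X. Ma, G. Marinescu and X. Qin, \emph{Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\bibitem{LZ} A. Loi and M. Zedda, \emph{K\"ahler immersions of K\"ahler manifolds into complex space forms}, Lect. Notes Unione Mat. Ital. 23, Springer, 2018.

\bibitem{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Math. 254, Birkh\"auser, 2007.

\bibitem{MM08} X. Ma and G. Marinescu, \emph{Toeplitz operators on symplectic manifolds}, J. Geom. Anal. \textbf{18} (2008), 565--611.

\bibitem{MaMa} M. Marcolli and V. Mathai, \emph{Twisted index theory on good orbifolds I}, Commun. Contemp. Math. \textbf{1} (1999), 553--587.

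\bibitem{Mor} C.~B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{Pop} D. Popovici, \emph{Transcendental K\"ahler cohomology classes}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 313--360.

\bibitem{KE3} \emph{Projectively induced K\"ahler--Einstein threefolds}, preprint, arXiv:2612.40889.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{See} R.~T. Seeley, \emph{Eigenfunction expansions of analytic functions}, Proc. Amer. Math. Soc. \textbf{21} (1969), 734--738.

\bibitem{SZ} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

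\bibitem{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem{Zel} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
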